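\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SWG}{\mathcal{SWG}}
\newcommand{\RG}{\mathcal R}

\title{The Speed of Percolation and Epidemic Processes\\ in\\ Scale-Invariant Small-World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a Reed-Frost epidemic spreads on a $d$-dimensional small-world graph in which nodes at distance $r$ are joined with probability about $c/r^{2d}$. This is the scale-invariant case, which separates polylogarithmic from linear graph distances. It was understood only when the grid edges never fail.

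In every dimension, and for every transmission probability $p<1$ above the threshold, we prove that the epidemic needs time $r^{\theta+o(1)}$ to travel distance $r$ and infects $t^{d/\theta+o(1)}$ nodes in $t$ steps, where
\[
\theta=\theta_d\big(p\,c\,\rho(p)^2\big).
\]
Here $\rho(p)$ is the probability of a large outbreak, and $\theta_d$ is the exponent of Ding--Sly and B\"aumler. So the growth exponent varies continuously with $p$, and it depends on the local structure of the network only through $\rho(p)$. Equivalently, we find the distance exponent of supercritical long-range percolation with decay $2d$. On the ring, we also show that the giant component appears exactly at the critical point of the infinite line.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bond percolation with parameter $p$ keeps each edge of a graph $G$ independently with probability $p$. We call the kept edges \emph{open} and write $G_p$ for the graph they form. In the \emph{Reed-Frost} (RF) process, a node is infectious for one step, during which it infects each susceptible neighbor with probability $p$, and it is immune afterwards. The two processes can be coupled so that the nodes infected from a source $s$ within $t$ steps form the ball of radius $t$ around $s$ in $G_p$ (see~\cite{KKT15}). Components of $G_p$ therefore tell us whether an outbreak occurs, and distances in $G_p$ tell us how fast it grows.

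Becchetti, Clementi, Denni, Pasquale, Trevisan and Ziccardi~\cite{BCDPTZ} answered both questions for a ring with uniformly random extra edges, called \emph{bridges}. They found the exact threshold, and showed that above it the epidemic reaches linearly many nodes in logarithmic time. They closed by asking about higher-dimensional grids, and about bridges whose probability depends on distance.

The standard model of this kind, following Kleinberg~\cite{Kle00}, joins nodes of a $d$-dimensional grid at distance $r$ with probability proportional to $r^{-\alpha}$. Above the threshold, the time needed to travel distance $r$ is $(\log r)^{\Delta+o(1)}$ for $d<\alpha<2d$, with $\Delta$ independent of $p$~\cite{Bis04}. It is linear in $r$ for $\alpha>2d$ and $d\ge2$~\cite{Ber04,BauC}. For $\alpha=2d$, the time is a power of $r$ when $p=1$~\cite{DS13,BauD}. That result relies on every grid edge being open, which in an epidemic means that close contacts transmit with certainty. The follow-up~\cite{BCPTZ} to~\cite{BCDPTZ} lets all edges of the ring fail, and it treats $\alpha<1$, $1<\alpha<2$ and $\alpha>2$, but not $\alpha=2$.

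This paper settles the case $\alpha=2d$ in every dimension, throughout the supercritical phase.

\subsubsection*{Scale-invariant small-world graphs}

We write $|x|$ for the Euclidean norm and $\|x\|$ for the maximum norm.

\begin{definition}[Scale-invariant small-world graphs -- $\SWG_d(n,q)$]\label{def:swg}
A \emph{kernel} of intensity $c\in(0,\infty)$ is a function $q:\Z^d\setminus\{0\}\to(0,1]$ that is invariant under permutations and sign changes of the coordinates and satisfies $|x|^{2d}q(x)\to c$ as $|x|\to\infty$. A graph from $\SWG_d(n,q)$ has node set $(\Z/n\Z)^d$. Each pair $\{x,y\}$ is an edge independently with probability $q(x-y)$, where the coordinates of $x-y$ are taken in $[-n/2,n/2]$. The graph $\SWG_d(\infty,q)$ on $\Z^d$ is defined in the same way.
\end{definition}

The \emph{standard} kernel has $q(x)=1$ for $|x|=1$ and $q(x)=\min\{1,c|x|^{-2d}\}$ otherwise. It gives a grid plus bridges. The model is called scale-invariant because the expected number of bridges between two large cubes is essentially unchanged when the picture is dilated.

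Let $G^\infty_p$ be the percolation graph of $\SWG_d(\infty,q)$. Let $\rho=\rho(p)$ be the probability that $0$ lies in an infinite component of $G_p^\infty$, and let $p_c=\sup\{p\in[0,1]:\rho(p)=0\}$. For the standard kernel, $p_c<1$ for all $c$ if $d\ge2$. If $d=1$, then $p_c<1$ exactly when $c>1$~\cite{NS86,AN86,IN88}.

Our results compare $G_p$ with the following graph, which is always connected and exactly self-similar.

\begin{definition}[The reference graph -- $\RG_\beta$]\label{def:ref}
For $\beta>0$, the graph $\RG_\beta$ on $\Z^d$ contains all pairs with $\|u-v\|=1$. Every other pair is an edge independently with probability $1-e^{-\beta I(u,v)}$, where
\[
I(u,v)=\int_{u+[0,1)^d}\int_{v+[0,1)^d}|x-y|^{-2d}\,dx\,dy .
\]
We write $\theta_d(\beta)\in(0,1)$ for its distance exponent: the distance from $0$ to $x$ in $\RG_\beta$ is $|x|^{\theta_d(\beta)+o(1)}$ in probability~\cite{DS13,BauD}.
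\end{definition}

\section{Our Contribution}\label{sec:results}

Fix $d\ge1$ and a kernel $q$ of intensity $c$. For $p>p_c$, set
\begin{equation}\label{eq:theta}
\theta=\theta_d\big(p\,c\,\rho(p)^2\big).
\end{equation}
Probabilities are taken over both the graph and the percolation. An event holds \emph{a.a.s.} if its probability tends to $1$.

\subsection{Tight bounds for bond percolation}

\begin{theorem}[Percolation on the $\SWG_d(n,q)$ model]\label{thm:finite}
Sample $G$ from $\SWG_d(n,q)$, and fix $\eps>0$.
\begin{enumerate}
\item If $p_c<p<1$, then a.a.s.:
\begin{enumerate}
\item the largest component of $G_p$ has between $(\rho-\eps)n^d$ and $(\rho+\eps)n^d$ nodes, and every other component has fewer than $\eps n^d$;
\item some set of at least $(\rho-\eps)n^d$ nodes induces a subgraph of $G_p$ of diameter at most $n^{\theta+\eps}$;
\item every set of at least $\eps n^d$ nodes contains two nodes at distance more than $n^{\theta-\eps}$ in $G_p$.
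\end{enumerate}
\item If $p<p_c$, then a.a.s.\ every component of $G_p$ has fewer than $\eps n^d$ nodes.
\end{enumerate}
\end{theorem}

The main content is the matching pair 1(b) and 1(c). For $d\ge 2$, Claim 1(a) follows from~\cite{BauC}. For $d=1$ we prove it here. The graph $G_p^\infty$ is long-range percolation with decay $2d$, and for it we obtain the following.

\begin{theorem}[Distances in supercritical long-range percolation]\label{thm:infinite}
Let $p_c<p<1$, and let $\mathcal C_\infty$ be the infinite component of $G^\infty_p$.
\begin{enumerate}
\item Conditionally on $0,x\in\mathcal C_\infty$, we have $\log\dist(0,x)/\log|x|\to\theta$ in probability as $|x|\to\infty$.
\item Conditionally on $0\in\mathcal C_\infty$, the ball $B_t$ of radius $t$ around $0$ satisfies $\log|B_t|/\log t\to d/\theta$ in probability as $t\to\infty$.
\end{enumerate}
\end{theorem}

Neither bound follows from monotonicity. Restoring the failed grid edges gives only the smaller exponent $\theta_d(pc)$ as a lower bound. In the other direction, $G_p^\infty$ is disconnected, so it contains no copy of the reference graph on which to route paths.

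\subsection{Applications to epidemic processes}

\begin{theorem}[The RF process on the $\SWG_d(n,q)$ model]\label{thm:rf}
Let $p_c<p<1$, and run the RF process on $\SWG_d(n,q)$ from one source. With probability $\rho+o(1)$ it infects $(\rho+o(1))n^d$ nodes, and otherwise the number of infected nodes is bounded in probability. Conditionally on the first case, the following hold a.a.s.\ for every fixed $\eps>0$.
\begin{enumerate}
\item For any given $t=t(n)\to\infty$ with $t\le n^\theta$, the number of nodes infected within $t$ steps is between $t^{d/\theta-\eps}$ and $t^{d/\theta+\eps}$.
\item All but $\eps n^d$ of the infections occur between times $n^{\theta-\eps}$ and $n^{\theta+\eps}$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:exponent}
The growth exponent $d/\theta$ is a continuous, strictly increasing function of $p\in(p_c,1)$, and $d<d/\theta<d/\theta_d(pc)$. If $d=1$, it exceeds the constant $1/\theta_1(1)>1$ for every kernel and every $p\in(p_c,1)$.
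\end{cor}

In the regimes $d<\alpha<2d$ and $\alpha>2d$, lowering $p$ within the supercritical phase leaves the exponents of the growth law unchanged. Here it lowers the degree of the polynomial growth. On the ring that degree stays bounded away from $1$, so an epidemic that barely survives already spreads at a superlinear rate.

\subsection{Extensions of our results for epidemic models}

The kernel is arbitrary at short distances, so the theorems cover different transmission probabilities $p_1$ for grid edges and $p_2$ for bridges. The exponent is then $\theta_d(p_2\,c\,\rho(p_1,p_2)^2)$. In particular, an intervention on local contacts alone changes the growth exponent if it changes $\rho$. Longer activity periods and bounded incubation periods are also covered. Appendix~\ref{sec:outlook} gives the details and lists what we do not prove.

\subsubsection*{Roadmap}
Section~\ref{sec:overview} explains the main ideas, and Section~\ref{sec:related} discusses related work. Appendix~\ref{sec:prelim} collects known results and two auxiliary lemmas. Appendix~\ref{sec:lower} proves the lower bound on distances. Appendix~\ref{sec:giant} finds giant clusters in cubes, and Appendix~\ref{sec:upper} uses them to prove the upper bound. Appendix~\ref{sec:wrap} derives the statements of this section.

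\section{Overview of Our Analysis}\label{sec:overview}

A long bridge is useful to a path only if the path can reach one endpoint and then leave the other. Each endpoint lies in the infinite component, without help from the bridge, with probability $\rho$. So useful bridges should have intensity $pc\rho^2$. This is the quantity that governs percolation on the line in the work of Aizenman and Newman~\cite{AN86}. The difficulty is that usefulness depends on the rest of the graph, and that a shortest path is free to seek out atypical regions.

\subsection{The epidemic is not faster}

Consider a path and one of its long edges. Usually the path takes many short steps just before and just after this edge. These steps certify that both endpoints lie in large clusters, which costs a factor close to $\rho^2$. Long edges that follow each other quickly have no such certificate. We merge them into a single \emph{jump}, and a convolution estimate shows that these compound jumps add almost no intensity.

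Different jumps of one path have disjoint certificates. A form of the van den Berg--Kesten inequality then lets us treat all jumps as independent edges. After coarse-graining, what remains is dominated by $\RG_\beta$, for any $\beta>pc\rho^2$.

\subsection{The epidemic is not slower}

We build, scale by scale, sets of density almost $\rho$ and small diameter. Given such sets in the cells of one scale, the longer edges between them are still unexplored. They dominate a copy of $\RG_\beta$, for any $\beta<pc\rho^2$. Following shortest paths in that copy gives a set of small diameter at the next scale.

Some cells fail, so the construction must tolerate a defect. For $d\ge2$, paths go around it. For $d=1$, they must cross it by a bridge. Among $K$ cells there are about $K$ places for the defect, and it is left unbridged with probability about $K^{-\beta}$. So we need $pc\rho^2>1$, and this is exactly what~\cite{AN86} gives for $p>p_c$.

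\subsection{Further challenges on the ring}

The construction starts from a cube containing one cluster of density almost $\rho$. For $d\ge2$ such cubes are provided by~\cite{BauC}, whose proof goes through a truncation of the long edges. On the line, every truncation destroys the infinite component, so we need a different argument.

An interval of length $n$ has about $\log n$ outgoing edges. The infinite component could therefore meet it in about $\log n$ pieces, which is too many to merge by a small increase of $p$. But a piece that leaves the interval must pass over the nodes of other pieces. Where it does so with a short edge, two large clusters come close to each other, and this is rare for most values of $p$. We deduce that, away from the endpoints, only $o(\log(1/\delta))$ pieces have size at least $\delta n$. Every balanced split of these pieces is crossed by potential edges of total probability $\Omega(\log(1/\delta))$. A small increase of $p$ then merges almost all of them.

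\section{Related Work}\label{sec:related}

Distances in a grid with power-law bridges were first studied by Benjamini and Berger~\cite{BB01} and by Coppersmith, Gamarnik and Sviridenko~\cite{CGS02}, with all grid edges present. Benjamini and Berger conjectured a power law for $\alpha=2$ on the ring. Ding and Sly~\cite{DS13} proved it, and B\"aumler~\cite{BauD} extended it to all dimensions. B\"aumler also proved that the exponent is continuous and strictly decreasing in the intensity~\cite{BauB}, and determined the volume growth~\cite{BauP}. Ding, Fan and Huang~\cite{DFH23} identified the scaling limit of the metric. All of these results assume that grid edges are open. We use those of~\cite{DS13,BauD,BauB,BauP} as black boxes, and we do not compute the function $\theta_d$.

When all edges may fail, Biskup~\cite{Bis04} found the distances for $d<\alpha<2d$. Berger~\cite{Ber04} and B\"aumler~\cite{BauC} treated $\alpha>2d$. Finite rings with $\alpha\ne1,2$ are studied in~\cite{BCPTZ}. To the best of our knowledge, it was not known that a distance exponent exists for $\alpha=2d$ in this setting.

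Giant clusters in cubes go back to Berger~\cite{Ber02} and Biskup~\cite{Bis04} for $d<\alpha<2d$. Moreno Alonso and Komj\'athy~\cite{MK26} recently extended that regime to transitive graphs of polynomial growth. The line with $\alpha=2$ is not covered by these works or by~\cite{BauC}. Its phase transition was established by Newman and Schulman~\cite{NS86}, shown to be discontinuous by Aizenman and Newman~\cite{AN86}, and analyzed further by Imbrie and Newman~\cite{IN88}.

Several of our tools have a known origin. The multi-scale scheme that tolerates one defect is modeled on that of Duminil-Copin, Garban and Tassion~\cite{DGT20}, which concerns connectivity when the ring edges are very likely to be open. The bound on nearby large clusters in Appendix~\ref{sec:giant} is an averaged relative of the two-arm estimates in~\cite{AKN87,Hut21}. Lemma~\ref{lem:split} is the edge-splitting argument of~\cite{McD81,BK85}.

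\appendix

\section{Preliminaries}\label{sec:prelim}

In $G_p^\infty$, each pair $\{x,y\}$ is open independently with probability $pq(x-y)$. Its \emph{length} is $\|x-y\|$. A \emph{cluster of} a set $S$ is a component of the subgraph of open edges induced on $S$. A \emph{box} is a product of integer intervals, and its sides are the cardinalities of these intervals.

\subsection{Known results}

We write $\dist_\beta$ for the distance in $\RG_\beta$.

\begin{theorem}\label{thm:ref}
Let $d\ge1$ and $\beta>0$.
\begin{enumerate}
\item \cite{DS13,BauD} We have $\log\dist_\beta(0,x)/\log|x|\to\theta_d(\beta)$ in probability. The subgraph of $\RG_\beta$ induced on a cube of side $m$ has expected diameter $m^{\theta_d(\beta)+o(1)}$.
\item \cite{BauB} The function $\theta_d$ is continuous and strictly decreasing.
\item \cite{BauP} The expected size of a ball of radius $t$ in $\RG_\beta$ is $t^{d/\theta_d(\beta)+o(1)}$.
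\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:known}
Let $q$ be a kernel of intensity $c$, and let $p_c<p<1$.
\begin{enumerate}
\item \cite{AKN87} The infinite component of $G^\infty_p$ is unique, and $\rho$ is continuous at $p$.
\item \cite{AN86} If $d=1$, then $pc\rho(p)^2\ge1$.
\item \cite{BauC} If $d\ge2$ and $\eps>0$, then a cube of side $n$ a.a.s.\ has a cluster of size at least $(\rho-\eps)n^d$.
\end{enumerate}
\end{theorem}

In~\cite{BauC}, edges are open with probability $1-e^{-bJ(x-y)}$, where $J$ is symmetric, irreducible and $O(|x|^{-2d})$, and $b$ must exceed its critical value. We take $J=-\log(1-pq)$ and $b=1$. For $p_c<p'<p$, convexity gives $p'q\le1-e^{-(p'/p)J}$, so the critical value is at most $p'/p<1$.

Applying Claim 2 at some $p'\in(p_c,p)$ gives the strict inequality
\begin{equation}\label{eq:strict}
pc\rho(p)^2>1\qquad\text{if $d=1$ and $p_c<p<1$.}
\end{equation}

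\subsection{Disjoint occurrence}

Suppose that the edges of a countable set are open independently. A \emph{witness} for an increasing event is a finite set of edges whose being open forces the event. We consider only events that have an open witness whenever they occur. Events occur \emph{disjointly} if they have pairwise disjoint open witnesses. The BK inequality~\cite{BK85} bounds the probability of this by the product of their probabilities. We need the following version.

\begin{lemma}\label{lem:split}
Let $(A_i)$ be a countable family of such events, and let $\mathcal F$ be a family of finite sets of indices. Let $(\xi_i)$ be independent Bernoulli variables with $\EE\xi_i\ge\PP(A_i)$. Then
\[
\PP\big(\exists F\in\mathcal F:\ (A_i)_{i\in F}\text{ occur disjointly}\big)\le\PP\big(\exists F\in\mathcal F:\ \xi_i=1\text{ for all }i\in F\big).
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that there are finitely many edges and indices. Let $\omega$ be the configuration, and give each index $i$ an independent copy $\omega^i$. For a set $S$ of edges, let $E_S$ be the event that some $F\in\mathcal F$ has witnesses $(W_i)_{i\in F}$ that are pairwise disjoint outside $S$, with $W_i\setminus S$ open in $\omega$ and $W_i\cap S$ open in $\omega^i$. The left side is $\PP(E_\emptyset)$. When $S$ contains all edges, $\PP(E_S)$ is at most the right side.

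It suffices to show that $\PP(E_S)\le\PP(E_{S\cup\{e\}})$ for $e\notin S$. Condition on everything except the states of $e$. If $E_S$ holds with $e$ closed in $\omega$, then $E_{S\cup\{e\}}$ holds surely. If $E_S$ holds only with $e$ open in $\omega$, fix a system of witnesses for it. Exactly one of them, say $W_i$, contains $e$. Then $E_{S\cup\{e\}}$ holds whenever $e$ is open in $\omega^i$, which has the same probability.
\end{proof}

\subsection{Diameters in the reference graph}

The next lemma is a weak form of the moment bounds of~\cite{DS13,BauD}. We derive it from Theorem~\ref{thm:ref} for completeness.

\begin{lemma}\label{lem:tail}
Fix $\beta,\eps>0$, and let $K$ be large. With probability at least $1-K^{-4d}$, every box in $\{1,\dots,5K\}^d$ with all sides at least $K$ induces a subgraph of $\RG_\beta$ of diameter at most $K^{\theta_d(\beta)+\eps}$.
\end{lemma}

\begin{proof}
Let $\tau=\theta_d(\beta)+\eps/2$. Let $\Lambda_r(n)$ be the maximum of $\EE(1+D(u,v))^r$ over $u,v$ in a cube of side $n$, where $D$ is the distance inside the cube. By Theorem~\ref{thm:ref}, $\Lambda_1(n)\le Cn^\tau$.

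Split a cube of side $mn$ into cubes of side $n$. Contracting these gives a copy of $\RG_\beta$ on a cube of side $m$, because the measure $|x-y|^{-2d}dx\,dy$ is invariant under dilations. Condition on all edges between different small cubes. Choose a shortest path of small cubes from $u$ to $v$, and one edge for each of its steps. The number $N$ of cubes on it satisfies $N\le m$ and $\EE N\le\Lambda_1(m)$. Now $1+D(u,v)$ is at most a sum of $N$ conditionally independent variables, whose $j$-th moments are at most $\Lambda_j(n)$. Rosenthal's inequality gives, for $r\ge2$,
\[
\Lambda_r(mn)\le C_r\big(m^r\Lambda_1(n)^r+\Lambda_1(m)\Lambda_r(n)\big).
\]
Fix $m\ge 2$ with $C_r\Lambda_1(m)\le m^{r\tau}/2$. By induction, $\Lambda_r(m^i)=O(m^{ir\tau})$.

Take $m^i\in(K/m,K]$ and $r$ large. Apply Markov's inequality and a union bound over the at most $(5K)^{3d}$ choices of a cube and two of its nodes. With probability at least $1-K^{-4d}$, all cubes of side $m^i$ in $\{1,\dots,5K\}^d$ have diameter at most $K^{\tau+\eps/4}$. Any two nodes of a box as in the statement are linked by a chain of $O(1)$ such cubes, contained in the box, in which consecutive cubes intersect.
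\end{proof}

\section{The Lower Bound on Distances}\label{sec:lower}

\begin{lemma}\label{lem:dom}
Let $0<p<1$ and $\beta>pc\rho^2$. There are an integer $M$ and a summable function $\kappa:\Z^d\to[0,\infty)$ such that, for all $x$ and $t$, the distance in $G_p^\infty$ satisfies
\[
\PP(\dist(0,x)\le t)\le\kappa(x)+\sum_{y,z}\kappa(y)\kappa(z)\,\PP\big(\dist_\beta([y],[x-z])\le t\big),
\]
where $[y]=\lfloor y/M\rfloor$ coordinatewise.
\end{lemma}

\begin{proof}
Let $\pi_m$ be the probability that an open self-avoiding path with $m$ edges starts at $0$. Degrees are finite, so $\pi_m\downarrow\rho$. Fix $m$ and $\eta>0$ with $\pi_m^2(pc+\eta)<\beta$. Call an edge \emph{long} if its length exceeds $R$, a constant chosen below, and \emph{short} otherwise.

The long edges of a self-avoiding path cut it into \emph{stretches} of short edges, some of which may be empty. A stretch is \emph{roomy} if it has at least $2m$ edges. A \emph{jump} is a self-avoiding path that begins and ends with a long edge and has no roomy stretch. A single long edge is a jump.

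\smallskip\noindent\textbf{The intensity of jumps.}
Let $a$ and $a_0$ be the restrictions of $pq$ to long and to short displacements. Using $*$ for convolution, define
\[
b=\sum_{i=0}^{2m-1}a_0^{*i},\qquad j=\sum_{r\ge0}a*(b*a)^{*r},\qquad \kappa=b+b*j*b .
\]
The expected number of open jumps from $x$ to $y$ is at most $j(x-y)$. The expected number of open self-avoiding paths from $x$ to $y$ with no roomy stretch is at most $\kappa(x-y)$.

Let $\|f\|_*=\sup_{x\ne0}|x|^{2d}f(x)$. If $k$ vectors sum to $x$, one of them has norm at least $|x|/k$. Hence, for nonnegative functions,
\[
\|f_1*\dots*f_k\|_*\le k^{2d}\sum_{i}\|f_i\|_*\prod_{l\ne i}\|f_l\|_1 .
\]
It follows that $\|b\|_1$ and $\|b\|_*$ are bounded independently of $R$. Also $\|a\|_*=O(1)$ and $\|a\|_1=O(R^{-d})$. So there is $C$, independent of $R$, such that
\[
\|j-a\|_*\le\sum_{r\ge1}(2r+1)^{2d+1}(CR^{-d})^r .
\]
Fix $R$ so large that this is at most $\eta$ and $\|a\|_1\|b\|_1<1$. Then $\kappa$ is summable, and
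\begin{equation}\label{eq:jump}
\limsup_{|x|\to\infty}|x|^{2d}\,\pi_m^2\,j(x)<\beta .
\end{equation}

\smallskip\noindent\textbf{Making the jumps independent.}
For a pair $\{u,v\}$, let $A_{uv}$ be the event that there are three edge-disjoint open self-avoiding paths: a jump from $u$ to $v$, a path with $m$ edges from $u$, and a path with $m$ edges from $v$. By the BK inequality, $\PP(A_{uv})\le\pi_m^2j(u-v)$. Let $H$ be the graph that contains all short pairs, and in addition each pair $\{u,v\}$ independently with probability $\min\{1,\pi_m^2j(u-v)\}$.

Let $E(y,y')$ be the event that $y$ and $y'$ are joined by an open self-avoiding path with at most $t$ edges that begins and ends with a roomy stretch. Such a path alternates between roomy stretches and jumps. Attach to each jump the $m$ edges before it and the $m$ edges after it. Roomy stretches have at least $2m$ edges, so these sets are disjoint for different jumps. They are witnesses for events $A_{uv}$ with distinct pairs $\{u,v\}$. Apply Lemma~\ref{lem:split}, where $\mathcal F$ consists of the finite sets of pairs that, together with the short pairs, contain a path from $y$ to $y'$ with at most $t$ edges. We get
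\begin{equation}\label{eq:middle}
\PP(E(y,y'))\le\PP(\dist_H(y,y')\le t).
\end{equation}

\smallskip\noindent\textbf{Coarse-graining.}
Let $M\ge R$, and contract each cube $\{y:[y]=u\}$ of $H$ to the node $u$. If $\|u-v\|\ge2$, all pairs between the cubes $u$ and $v$ have length more than $M$, so none is short. The sum of $|x-y|^{-2d}$ over these pairs is $(1+O(1/M))I(u,v)$, uniformly in $u,v$. By~\eqref{eq:jump}, for large $M$ the two cubes are joined with probability at most $1-e^{-\beta I(u,v)}$. These events are independent. So the contracted graph can be coupled to be a subgraph of $\RG_\beta$, and the right side of~\eqref{eq:middle} is at most $\PP(\dist_\beta([y],[y'])\le t)$.

Finally, take an open self-avoiding path from $0$ to $x$ with at most $t$ edges. If it has no roomy stretch, it is counted by $\kappa(x)$. Otherwise, let $y$ be the start of its first roomy stretch, and let $x-z$ be the end of its last one. The parts before $y$ and after $x-z$ have no roomy stretch, and the middle part is a witness for $E(y,x-z)$. The BK inequality and a union bound over $y,z$ finish the proof.
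\end{proof}

\begin{cor}\label{cor:lower}
Let $p_c<p<1$ and $\eps>0$.
\begin{enumerate}
\item In $G_p^\infty$, we have $\PP(\dist(0,x)\le|x|^{\theta-\eps})\to0$ as $|x|\to\infty$.
\item For all large $t$, a ball of radius $t$ has expected size at most $t^{d/\theta+\eps}$. This holds in $G^\infty_p$ and, uniformly in $n$, in the percolation graph of $\SWG_d(n,q)$.
\end{enumerate}
\end{cor}

\begin{proof}
By continuity of $\theta_d$, we may use Lemma~\ref{lem:dom} with $\theta_d(\beta)$ arbitrarily close to $\theta$. Claim 1 then follows from Claim 1 of Theorem~\ref{thm:ref} and dominated convergence. Summing the lemma over $x$ bounds $\EE|B_t|$ by $\|\kappa\|_1$ plus $\|\kappa\|_1^2M^d$ times the expected size of a ball of radius $t$ in $\RG_\beta$. Claim 3 of Theorem~\ref{thm:ref} now gives Claim 2 for $G_p^\infty$.

For the torus, fix a shortest displacement for each pair of nodes, and lift the pair to the edges of $\Z^d$ with that displacement. A self-avoiding path from $0$ lifts to a path whose edges have distinct projections. Apply Lemma~\ref{lem:split} to the events that the projection of a given lifted edge is open. The probability that $\dist(0,v)\le t$ on the torus is then at most the probability that some lift of $v$ lies in $B_t$. Summing over $v$ gives the bound $\EE|B_t|$.
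\end{proof}

\section{Giant Clusters above the Threshold}\label{sec:giant}

\begin{lemma}\label{lem:giant}
Let $d\ge1$, $p_c<p<1$ and $\eps>0$. In $G_p^\infty$, a cube of side $n$ a.a.s.\ has a cluster of size at least $(\rho-\eps)n^d$.
\end{lemma}

For $d\ge2$ this is Claim 3 of Theorem~\ref{thm:known}. In the rest of this section, $d=1$ and $I=\{1,\dots,n\}$. Note that $x^2q(x)$ is bounded above and below by positive constants.

Fix $p_c<p_1<p_2<p$. Couple all the graphs $G^\infty_\sigma$ monotonically, using one uniform variable for each pair. Let $\sigma$ be uniform in $[p_1,p_2]$ and independent of these variables, and let $\omega=G^\infty_\sigma$. Expectations include $\sigma$, and constants $C$ depend only on $q,p_1,p_2$.

Unless we say otherwise, \emph{cluster} means cluster of $I$ in $\omega$. A cluster is \emph{$k$-large} if it has at least $k$ nodes. It \emph{escapes} if an open edge joins it to $\Z\setminus I$. An edge $\{x,y\}$ \emph{passes over} $z$ if $x<z<y$. A cluster \emph{straddles} a node $z\in I$ outside it if some open edge with an endpoint in the cluster passes over $z$.

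We will use two simple facts. First, given $\sigma$, each edge $e$ is closed with probability at least $1-p_2$. So, for every event $A$,
\begin{equation}\label{eq:delete}
\PP(e\text{ is open and }\omega\setminus e\in A)\le Cq(e)\,\PP(\omega\in A).
\end{equation}
Second, an edge $e$ of length $|e|$ passes over at most $\min\{|e|,n\}$ nodes of $I$. For every node $u$ and $1/2\le k\le n$,
\begin{equation}\label{eq:long}
\sum_{e\ni u,\ |e|>k}q(e)\min\{|e|,n\}\le C\log(2n/k).
\end{equation}

\subsection{Large clusters rarely pass over each other}

Let $X_k$ be the number of pairs $(z,\Gamma)$ such that $z$ lies in a $k$-large cluster and $\Gamma$ is another $k$-large cluster that straddles $z$. Let $S_k$ count those pairs for which the straddling edge can be chosen of length at most $k$.

\begin{lemma}\label{lem:short}
For all $k>0$, we have $\EE S_k\le Cn$.
\end{lemma}

\begin{proof}
Let $T(u,z)$ be the event that $u$ and $z$ lie in distinct $(k/2)$-large clusters. Let $F=\sum_\Gamma\min\{2|\Gamma|/k,1\}$, where the sum is over all clusters. Then $0\le F\le2n/k$. Opening an edge never increases $F$, and opening $\{u,z\}$ decreases it by $1$ on the event $T(u,z)$. Therefore
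\[
-\frac{d}{d\sigma}\EE[F\mid\sigma]\ge\sum_{u<z}q(u-z)\,\PP(T(u,z)\mid\sigma).
\]
Averaging over $\sigma$ gives
\begin{equation}\label{eq:twoarm}
\sum_{u\ne z}q(u-z)\,\PP(T(u,z))\le Cn/k .
\end{equation}

Suppose that $(z,\Gamma)$ is counted by $S_k$ through the edge $e$. Deleting $e$ does not affect the cluster of $z$, and it leaves some endpoint $u\in\Gamma$ of $e$ in a $(k/2)$-large cluster. So $\omega\setminus e\in T(u,z)$, and $|u-z|\le k$. For such $u$ and $z$, the sum of $q(e)$ over the edges at $u$ that pass over $z$ is at most $C/|u-z|\le Ck\,q(u-z)$. The lemma follows from~\eqref{eq:delete} and~\eqref{eq:twoarm}.
\end{proof}

\begin{lemma}\label{lem:mass}
For $0<\eta<1$, the expected number of nodes in escaping clusters of size less than $\eta n$ is at most $C\eta^{1/3}n$.
\end{lemma}

\begin{proof}
Let $1/2\le k\le n$. By Lemma~\ref{lem:short} and~\eqref{eq:long}, $\EE X_k\le Cn\log(2n/k)$. Let $N$ be the number of escaping clusters with size in $[k,2k)$. At least $N/2$ of them escape on the same side of $I$, say to the right. Order these by their leftmost nodes. Each of them straddles every node of every later one. Hence $X_k\ge kN(N-2)/8$, and so
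\[
\EE[2kN]\le C\sqrt{kn\log(2n/k)} .
\]
Sum this over $k=\eta n/2,\eta n/4,\dots$, as long as $k\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:few}
We have $\displaystyle\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \frac{\EE X_{\delta n}}{n\log(1/\delta)}=0$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\eta<1$. At most $n/\eta$ pairs $(z,\Gamma)$ have $|\Gamma|\ge\eta n$. Consider a pair that has $|\Gamma|<\eta n$ and is not counted by $S_{\delta n}$. It has a straddling edge $e$ of length more than $\delta n$. Deleting $e$ leaves one of its endpoints in a cluster with size in $[\delta n/2,\eta n)$. Let $U$ be the number of nodes in clusters of such size. By~\eqref{eq:delete}, \eqref{eq:long} and Lemma~\ref{lem:short},
\[
\EE X_{\delta n}\le n/\eta+Cn+C\log(2/\delta)\,\EE U .
\]
Escaping clusters contribute at most $C\eta^{1/3}n$ to $\EE U$, by Lemma~\ref{lem:mass}. The others are finite components of $\omega$ with at least $\delta n/2$ nodes. A given node lies in such a component with probability $o(1)$, so they contribute $o(n)$. The upper limit of the ratio, as $n\to\infty$ and then $\delta\to0$, is thus at most $C\eta^{1/3}$. Since $\eta$ is arbitrary, it is $0$.
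\end{proof}

\subsection{Wrapping up: proof of Lemma~\ref{lem:giant}}

Let $\rho_1=\rho(p_1)$ and $0<\eps<\rho_1/10$. We show that, in $G_p^\infty$, the interval $I$ a.a.s.\ has a cluster of size at least $(\rho_1-5\eps)n$. This suffices, because $\rho_1\to\rho$ as $p_1\uparrow p$. We call an event \emph{likely} if its probability tends to $1$ when first $n\to\infty$ and then $\delta\to0$.

\smallskip\noindent\textbf{Few clusters cover the middle of the interval.}
Let $Y_0$ be the set of nodes of $I$ in the infinite component of $G^\infty_{p_1}$. They all lie in escaping clusters. Let $Y\subseteq Y_0$ consist of those in $\delta n$-large clusters. By Lemma~\ref{lem:mass} and Markov's inequality, it is likely that $|Y_0\setminus Y|\le\delta^{1/4}n$. Together with the ergodic theorem for $Y_0$, this makes the following event likely:
\begin{equation}\label{eq:dense}
\text{every interval in $I$ with $\ell\ge\delta^{1/5}n$ nodes contains at least $(\rho_1-\eps)\ell$ nodes of $Y$.}
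\end{equation}
Assume~\eqref{eq:dense}. Let $I'=I\cap(\eps n,(1-\eps)n)$ and $Y'=Y\cap I'$, and let $N$ be the number of clusters that meet $Y'$. On each side of $I'$ there are at least $\rho_1\eps n/2$ nodes of $Y$. So there are $z_1,z_2\in Y$, one on each side, each straddled by at most $2X_{\delta n}/(\rho_1\eps n)$ clusters that are $\delta n$-large. A cluster that meets $Y'$ escapes, so it contains or straddles $z_1$ or $z_2$. Hence $N\le2+4X_{\delta n}/(\rho_1\eps n)$. By Lemma~\ref{lem:few}, for every fixed $\gamma>0$,
\begin{equation}\label{eq:N}
\text{it is likely that } N\le\gamma\log(1/\delta).
\end{equation}

\smallskip\noindent\textbf{Every balanced split has many potential edges.}
A \emph{balanced split} is a partition $Y'=A\cup B$ such that $|A|,|B|\ge\eps n$ and no cluster meets both parts. Fix one, and let $\ell$ be a power of two in $[\delta^{1/5}n,n/2]$. We can cover $I'$ by at most $2n/\ell$ of its subintervals with $\ell$ nodes. So one of them has at least $\eps\ell/2$ nodes of $A$, and one has at least $\eps\ell/2$ nodes of $B$.

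Slide the first toward the second, one step at a time, and stop as soon as it has at least $\eps\ell/4$ nodes of $B$. It then also has at least $\eps\ell/4$ nodes of $A$. This is clear if it has not moved. Otherwise it has at most $\eps\ell/4+1$ nodes of $B$, and we use~\eqref{eq:dense}. So at least $(\eps\ell/4)^2$ pairs $(a,b)\in A\times B$ satisfy $|a-b|\le\ell$.

The sum of $\ell^{-2}$ over the powers of two $\ell\ge|a-b|$ is at most $Cq(a-b)$. Summing over the values of $\ell$ above gives, for small $\delta$,
\[
(p-p_2)\sum_{a\in A,\,b\in B}q(a-b)\ge2\gamma\log(1/\delta),
\]
where $\gamma>0$ does not depend on $\delta$, $n$ or the split.

\smallskip\noindent\textbf{Merging.}
Condition on $\sigma$, $G^\infty_{p_1}$ and $\omega$. Each pair $e$ that is closed in $\omega$ is open in $G_p^\infty$ independently, with probability at least $(p-p_2)q(e)$. So a given balanced split is crossed by no edge of $G_p^\infty$ with probability at most $\delta^{2\gamma}$. By~\eqref{eq:N}, it is likely that there are at most $2^N\le\delta^{-\gamma}$ balanced splits. Hence it is likely that all of them are crossed.

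On this event, group the nodes of $Y'$ according to the clusters of $I$ in $G_p^\infty$. Since $|Y'|\ge3\eps n$, some group has at least $\eps n$ nodes. Otherwise a union of groups would have size in $[\eps n,2\eps n)$ and would give an uncrossed balanced split. For the same reason, fewer than $\eps n$ nodes of $Y'$ lie outside that group. Its size is therefore at least $|Y'|-\eps n\ge(\rho_1-5\eps)n$. The existence of such a cluster is likely and does not depend on $\delta$, so it holds a.a.s. \qed

\section{The Upper Bound on Distances}\label{sec:upper}

\begin{lemma}\label{lem:core}
Let $p_c<p<1$ and $0<\eps<\rho$. In $G^\infty_p$, a cube of side $n$ a.a.s.\ contains a set of $\lceil(\rho-\eps)n^d\rceil$ nodes, any two of which are joined by an open path with at most $n^{\theta+\eps}$ edges. These paths stay in the cube and use only edges of length less than $n/2$.
\end{lemma}

\subsection{The multi-scale construction}

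Choose $\rho_-\in(\rho-\eps,\rho)$ and $0<\beta<pc\rho_-^2$ with $\theta_d(\beta)<\theta+\eps/4$. If $d=1$, we also require $\beta>1$, which is possible by~\eqref{eq:strict}. Let $\tau=\theta+\eps/2$.

A \emph{cell} of side $L$ and index $u\in\Z^d$ is the set of nodes in $L(u+[0,1)^d)$. The \emph{separation} of two cells of the same side, with indices $u$ and $v$, is $\|u-v\|$. We write $Q^{(r)}$ for the union of the cells at separation at most $r$ from $Q$.

Fix an integer $J\ge8$ with the following property. Suppose that $A$ and $A'$ are subsets of size at least $\rho_-L^d$ of two cells of side $L$, whose indices satisfy $\|u-v\|\ge J$. Then
\begin{equation}\label{eq:J}
\sum_{x\in A,\,y\in A'}pq(x-y)\ge\beta I(u,v).
\end{equation}
Such a $J$ exists, independently of $L$. Indeed, as $\|u-v\|\to\infty$, each term is $(pc+o(1))(L|u-v|)^{-2d}$, while $I(u,v)=(1+o(1))|u-v|^{-2d}$.

We will choose a large integer $K$, and then a large integer $L_0$. Set $D_0=(7L_0)^d$ and $\rho_0=(\rho+\rho_-)/2$. For $k\ge1$, set
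\[
K_k=2^kK,\qquad L_k=K_kL_{k-1},\qquad D_k=10JK_k^{\tau}D_{k-1},\qquad\rho_k=\rho_{k-1}-(25/K_k)^d .
\]
For large $K$, we have $\rho_k\ge\rho_-$ for all $k$. A \emph{$k$-cell} is a cell of side $L_k$.

\begin{definition}[Active sets and good cells]
For a $0$-cell $Q$, the \emph{active set} $A(Q)$ is the largest cluster of $Q$, with ties broken lexicographically. For a $k$-cell with $k\ge1$, it is the union of the active sets of the clean $(k-1)$-cells in $Q$. A $k$-cell $Q$ is \emph{good} if
\begin{enumerate}
\item $|A(Q)|\ge\rho_kL_k^d$, and
\item any two nodes in the union of the active sets of the $k$-cells in $Q^{(1)}$ are joined by an open path inside $Q^{(3)}$ with at most $D_k$ edges.
\end{enumerate}
Otherwise it is \emph{bad}. A $k$-cell is \emph{clean} if all $k$-cells at separation at most $6$ from it are good.
\end{definition}

If $K\ge9$, induction on $k$ shows that $A(Q)$ is determined by the edges inside $Q^{(1)}$, and that the goodness of $Q$ is determined by the edges inside $Q^{(3)}$. This has two consequences. Cells at separation at least $7$ are good independently of each other. Moreover, the active sets and the goodness of all $k$-cells are determined by the edges of length less than $7L_k$.

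\begin{lemma}\label{lem:recursion}
Let $f_k$ be the probability that a $k$-cell is bad. If $K$ and then $L_0$ are large enough, then $f_k\le K_{k+1}^{-3d}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
\textbf{The first scale.}
We show that $f_0\to0$ as $L_0\to\infty$. Fix a small $\gamma>0$, and fix $\ell$ such that the component of $0$ has at least $\ell$ nodes with probability less than $\rho+\gamma$. By the ergodic theorem, a.a.s.\ each of the $3^d$ cells of $Q^{(1)}$ has at most $(\rho+\gamma)L_0^d$ nodes in components of size at least $\ell$. By Lemma~\ref{lem:giant}, a.a.s.\ each of these cells has an active set of size at least $(\rho-\gamma)L_0^d$, and $Q^{(1)}$ has a cluster $\Gamma$ of size at least $3^d(\rho-\gamma)L_0^d$. Then $\Gamma$ has at least $(\rho-2\cdot3^d\gamma)L_0^d$ nodes in each cell. For small $\gamma$, it must intersect all $3^d$ active sets. So $Q$ is good.

\smallskip\noindent\textbf{The coupling.}
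Let $Q$ be a $k$-cell with $k\ge1$. Identify the $(k-1)$-cells in $Q^{(2)}$ with $W=\{1,\dots,5K_k\}^d$. Condition on the edges of length less than $7L_{k-1}$. Edges between cells of $W$ at separation at least $J$ are longer than this, so they are still independent. By~\eqref{eq:J}, we can construct a copy $\RG$ of $\RG_\beta$ on $W$, independent of the conditioning, with the following property. Whenever $\RG$ joins two good cells at separation at least $J$, an open edge joins their active sets.

If $W$ has bad cells, let $w$ be the lexicographically first one, and define the boxes
\[
H_i^-=\{v\in W:v_i<w_i-6\},\qquad H_i^+=\{v\in W:v_i>w_i+6\},\qquad1\le i\le d.
\]
Call a box \emph{wide} if all its sides are at least $K_k$. We consider three kinds of failure.
\begin{enumerate}
\item[(F1)] Two bad cells of $W$ have separation at least $7$. This has probability at most $(5K_k)^{2d}f_{k-1}^2$.
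\item[(F2)] Some wide box induces a subgraph of $\RG$ of diameter more than $K_k^\tau$. By Lemma~\ref{lem:tail}, this has probability at most $K_k^{-4d}$.
\item[(F3)] We have $d=1$, the cell $w$ exists, both $H_1^-$ and $H_1^+$ are wide, and $\RG$ has no edge of length at least $J$ between them.
\end{enumerate}
In the situation of (F3), for each $14\le r\le K_k$ there are $r-13$ pairs of length $r$ between the two boxes, and each has $I(u,v)\ge r^{-2}$. So (F3) has conditional probability at most $CK_k^{-\beta}$, where $C$ depends only on $J$ and $\beta$. Its total probability is at most $5CK_k^{1-\beta}f_{k-1}$.

\smallskip\noindent\textbf{Without failures, $Q$ is good.}
All bad cells of $W$ are within separation $6$ of $w$. So at most $25^d$ cells in $Q$ are not clean, which gives the first condition of goodness.

For the second, let $u,v$ be clean cells in $Q^{(1)}$. If $W$ has no bad cell, join them by a shortest path of $\RG$ in $W$. Otherwise, each of them has separation more than $6$ from $w$, so it lies in one of the boxes $H_i^\pm$. That box is wide, because the coordinates of $u$ and $v$ lie between $K_k+1$ and $4K_k$. All cells of the boxes $H_i^\pm$ are good. If $u$ and $v$ lie in the same box, join them inside it. If not, there are two cases.
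\begin{itemize}
\item If $d\ge2$, wide boxes with different subscripts $i$ intersect, and for each $i$ at least one of $H_i^-,H_i^+$ is wide. So $u$ and $v$ are linked through at most three wide boxes.
\item If $d=1$, the two boxes are joined by an edge of $\RG$ of length at least $J$.
\end{itemize}
In all cases we get a path of $\RG$ from $u$ to $v$ through good cells, with at most $3K_k^\tau+1$ edges. Each of its edges of length less than $J$ lies in a box of good cells. Replace that edge by at most $J$ steps of length $1$ within the box.

For a step of length $1$, goodness puts any two nodes of the two active sets within distance $D_{k-1}$. For a step of length at least $J$, an open edge joins the two active sets. So any node of $A(u)$ is joined to any node of $A(v)$ by an open path with at most
\[
(3K_k^\tau+2)\,J\,(D_{k-1}+1)\le D_k
\]
edges. This path stays within $3L_{k-1}$ of $Q^{(2)}$, and hence inside $Q^{(3)}$. So $Q$ is good.

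\smallskip\noindent\textbf{The induction.}
If $f_{k-1}\le K_k^{-3d}$, the three bounds give
\[
f_k\le K_k^{-3d}\Big((5^{2d}+1)K_k^{-d}+\mathbf 1_{\{d=1\}}\,5CK_k^{1-\beta}\Big).
\]
Recall that $\beta>1$ if $d=1$. For large $K$, the bracket is at most $2^{-3d}$ for every $k$, so $f_k\le K_{k+1}^{-3d}$. We then choose $L_0$ with $f_0\le K_1^{-3d}$.
\end{proof}

\subsection{Wrapping up: proof of Lemma~\ref{lem:core}}

Choose $k$ with $L_{k+1}\le n<L_{k+2}$, so that $K_{k+1}\le n/L_k\le2K_{k+1}^2$. Consider the $k$-cells $Q$ for which $Q^{(3)}$ lies in the cube. By Lemma~\ref{lem:recursion}, they are all good except with probability $2^dK_{k+1}^{-d}=o(1)$. In that case, the union of their active sets has at least $(\rho_--o(1))n^d$ nodes. Any two of these nodes are joined inside the cube by a path with at most $(n/L_k)D_k$ edges, all of length less than $7L_k<n/2$.

Finally, $\log L_k=\Theta(k^2)$, while $\log(n/L_k)=O(k)$ and $\log D_k=\tau\log L_k+O(k)$. Hence $(n/L_k)D_k=n^{\tau+o(1)}\le n^{\theta+\eps}$ for large $n$. \qed

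\section{Proofs of the Main Theorems}\label{sec:wrap}

Fix a small $\eta>0$, which will tend to $0$ at the end of each proof. Fix $\ell$ such that the component of $0$ in $G_p^\infty$ has at least $\ell$ nodes with probability less than $\rho+\eta$. Call a node \emph{big} if its component has at least $\ell$ nodes. Exploring the first $\ell$ nodes of a component a.a.s.\ gives the same result on the torus as on $\Z^d$. So, for large $n$, a node of the torus is also big with probability less than $\rho+\eta$.

Let $p_c<p<1$. For a cube $\Lambda$ of side $r$, let $\mathcal A(\Lambda)$ be a set as in Lemma~\ref{lem:core} with $\eta$ in place of $\eps$, chosen by a translation-invariant rule. If there is none, let $\mathcal A(\Lambda)=\emptyset$. The lemma uses only edges of length less than $r/2$, so it also applies on the torus when $r\le n$.

If $\Lambda$ is chosen uniformly among the $r^d$ translates that contain a given node $x$, then $\PP(x\in\mathcal A(\Lambda))=\EE|\mathcal A(\Lambda)|/r^d\ge\rho-2\eta$ for large $r$. All nodes of $\mathcal A(\Lambda)$ are big. Therefore, on both the torus and $\Z^d$,
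\begin{equation}\label{eq:typical}
\PP\big(x\text{ is big and }x\notin\mathcal A(\Lambda)\big)\le3\eta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $p<p_c$, the expected number of big nodes is at most $\eta n^d$, and Claim 2 follows from Markov's inequality.

Let $p>p_c$, and take $r=n$. A.a.s.\ the set $\mathcal A=\mathcal A(\Lambda)$ has $\lceil(\rho-\eta)n^d\rceil$ nodes, all in one component. The expected number of big nodes outside $\mathcal A$ is at most $3\eta n^d$. Markov's inequality gives Claim 1(a). The ball of radius $n^{\theta+\eta}$ around a node of $\mathcal A$ contains $\mathcal A$, and it induces a subgraph of diameter at most $2n^{\theta+\eta}$. This gives Claim 1(b). By Corollary~\ref{cor:lower}, the expected number of pairs of nodes at distance at most $n^{\theta-\eps}$ is $o(n^{2d})$. This gives Claim 1(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
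By the Harris inequality, the conditioning events have probability at least $\rho^2$. So Corollary~\ref{cor:lower} gives the lower bound on $\dist(0,x)$ and, with Markov's inequality, the upper bound on $|B_t|$.

For the upper bound on $\dist(0,x)$, let $r=\lceil|x|/\eta\rceil$. A uniform cube of side $r$ containing $0$ is within total variation distance $d\eta$ of a uniform cube containing $x$. By~\eqref{eq:typical}, the probability that $0,x\in\mathcal C_\infty$ and $\dist(0,x)>r^{\theta+\eta}$ is at most $(6+d)\eta$.

For the lower bound on $|B_t|$, let $r=\lfloor t^{1/(\theta+\eta)}\rfloor$. If $0\in\mathcal A(\Lambda)$, then $|B_t|\ge(\rho-\eta)r^d$. We conclude by~\eqref{eq:typical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rf}]
The nodes infected within $t$ steps form the ball of radius $t$ around the source. By symmetry and Claim 1(a) of Theorem~\ref{thm:finite}, the source lies in the largest component with probability $\rho+o(1)$. It is big and outside that component with probability at most $\eta+o(1)$. This proves the first statement.

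Claim 1 follows exactly as the bounds on $|B_t|$ above, since $t\le n^\theta$ ensures that $r\le n$. For Claim 2, Corollary~\ref{cor:lower} shows that a.a.s.\ only $o(n^d)$ nodes are infected by time $n^{\theta-\eps}$. Now take $r=n$. If the source lies in $\mathcal A(\Lambda)$, every node infected after time $n^{\theta+\eta}$ is a big node outside $\mathcal A(\Lambda)$. We conclude by~\eqref{eq:typical} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
By Theorem~\ref{thm:known}, $pc\rho(p)^2$ is continuous on $(p_c,1)$, and it is clearly strictly increasing there. It is less than $pc$, because $0$ is isolated with positive probability. If $d=1$, it exceeds $1$ by~\eqref{eq:strict}. Now use that $\theta_d$ is continuous, strictly decreasing and less than $1$.
\end{proof}

\section{Generalizations and Outlook}\label{sec:outlook}

\subsection{Non-homogeneous transmission probabilities}

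Take the standard kernel, and let grid edges and bridges be open with probabilities $p_1,p_2\in(0,1)$. Assume that an infinite component still exists after both probabilities are multiplied by some factor less than $1$. Put $p=\max\{p_1,p_2\}$, and multiply the kernel by $p_1/p$ on grid edges and by $p_2/p$ on bridges. The result is a kernel of intensity $cp_2/p$, and $p$ lies above its threshold. So our theorems hold with $\theta=\theta_d(p_2\,c\,\rho(p_1,p_2)^2)$.

\subsection{Longer activity periods and incubation}

Suppose that a node stays infectious for $k$ steps, after an incubation period of at most $h$ steps, where $k$ and $h$ are constants. As noted in~\cite{BCDPTZ}, the final infected set is given by percolation with parameter $\hat p=1-(1-p)^k$. Crossing an open edge takes between $1$ and $k+h$ steps. So infection times are within a constant factor of distances in $G_{\hat p}$, and Theorem~\ref{thm:rf} holds with $\hat p$ in place of $p$.

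\subsection{What remains open}

Our bounds hold with probability $1-o(1)$, and they determine times up to a factor $n^{o(1)}$. We do not prove bounds up to constant factors, or convergence to the limiting metric of~\cite{DFH23}. We control all but $o(n^d)$ of the infections, but not the time of the very last one. Finally, our upper bound needs $p>p_c$. On the line an infinite component exists at $p_c$ itself~\cite{AN86}, and it is natural to ask whether~\eqref{eq:theta} holds there too.

\end{document}
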